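\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{condition}[thm]{Condition}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\cA}{\mathcal A}
\newcommand{\cM}{\mathcal M}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\bH}{\mathbf H}
\newcommand{\bJ}{\mathbf J}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\Crit}{Crit}
\DeclareMathOperator{\ev}{ev}

\begin{document}

\title{Immersed Lagrangian Floer cohomology via a triangular PSS map}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the theorem of Alston and Bao that the pearly Floer cohomology of a graded, exact, strongly positive Lagrangian immersion is well-defined and naturally isomorphic to its Hamiltonian perturbed Floer cohomology. An energy estimate shows that, for a suitable small Hamiltonian, the PSS map is triangular with ones on the diagonal. This gives $d^2=0$ and the isomorphism at once, without an inverse map.
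\end{abstract}

\maketitle

\section{Introduction}

Floer cohomology for Lagrangian immersions goes back to Akaho \cite{Ak}, who excluded disc bubbles by a topological assumption, and to Akaho and Joyce \cite{AJ}, who treated the general case with Kuranishi structures. For graded, exact immersions, Alston and Bao control the bubbles by a positivity condition on the double points. They gave one construction by Hamiltonian perturbation \cite{AB18}, and another \cite{AB21} that counts pearly trajectories in the sense of Oh \cite{Oh} and Biran and Cornea \cite{BC}; see also \cite{Al}. The main theorem of \cite{AB21} says that the pearly differential $d$ squares to zero and that the two cohomologies agree.

The proof in \cite{AB21} derives $d^2=0$ from one-dimensional spaces of pearly trajectories. It then constructs maps $\Phi$ and $\Psi$ of PSS type \cite{PSS,Alb} in opposite directions, and uses ten further families of moduli spaces to show that both compositions are homotopic to the identity. The purpose of this paper is to show that $\Phi$ alone suffices. For a suitable small Hamiltonian, $\Phi$ is bijective on cochains. The identity $d\Phi=\Phi d_H$ then transfers everything from the Hamiltonian complex, including $d^2=0$.

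The idea of inverting such a map by a sharp action estimate, and of proving regularity of its constant solutions by the linearized estimate, is due to Abbondandolo and Schwarz \cite{AS}, who used it for cotangent bundles. Their estimate comes from the Legendre transform. Ours, Lemma~\ref{lem:key}, comes from the isoperimetric inequality. Small Hamiltonians have been used in this way since Floer \cite{Fl}, but we do not need to match Floer strips with gradient lines, and no adiabatic limit is taken. Zhang \cite{Zh} states a chain-level comparison of the pearly complex with a different complex, defined by flows in a Weinstein neighborhood of the immersion. These flows need not be Hamiltonian isotopies of the ambient manifold, and we do not use that work.

\subsection*{Setup}
We keep the setting of \cite{AB21}. Thus $(M^{2n},\omega=d\sigma)$ is a compact, exact, graded symplectic manifold with convex boundary. Almost complex structures are $\omega$-compatible and equal a fixed convex one near $\partial M$, and Hamiltonians vanish near $\partial M$. The manifold $L^n$ is closed, and $\iota:L\to M$ is a Lagrangian immersion with transverse double points, a primitive $h$ of $\iota^*\sigma$, and a grading $\theta$. Put
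\[
R=\{(p,q)\in L\times L\mid \iota(p)=\iota(q),\ p\ne q\},
\]
and let $S\subset L$ be the set of preimages of double points. An element $r=(p,q)\in R$ has an action and an index,
\[
\cA(r)=h(q)-h(p),\qquad |r|=n+\theta(q)-\theta(p)-2\operatorname{Angle}\bigl(d\iota(T_pL),d\iota(T_qL)\bigr),
\]
where Angle is the K\"ahler angle. The reversed pair $\bar r=(q,p)$ satisfies $\cA(\bar r)=-\cA(r)$ and $|\bar r|=n-|r|$.

\begin{condition}[strong positivity]\label{cond}
Every $r\in R$ with $\cA(r)>0$ has $|r|\ge\max\{3,(n+2)/2\}$.
\end{condition}

We assume this throughout. For $r,r'\in R$ it gives
\begin{gather}
\cA(r)>0\ \Rightarrow\ |r|\ge3,\qquad \cA(r')<0\ \Rightarrow\ |r'|\le n-3,\label{eq:pos1}\\
\cA(r)>0>\cA(r')\ \Rightarrow\ |r|-|r'|\ge2.\label{eq:pos2}
\end{gather}
Fix a Morse function $f$ on $L$ with no critical point in $S$, a genericity assumption also used in \cite{AB21}. For $x\in\Crit f$, let $|x|$ be the Morse index and put $\cA(x)=0$. The pearly cochain group $CF^*(\iota)$ is the $\Z_2$-vector space with basis $\Crit f\sqcup R$. Its differential depends on a metric $g$ on $L$ and a $t$-dependent almost complex structure $J$.

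A time-dependent Hamiltonian $H$ is \emph{admissible} if its time-one map $\phi$ makes $\phi(\iota(L))$ transverse to $\iota(L)$, and $\phi^{\pm1}(\iota(L))$ contains no double point of $\iota$. Let $P_H$ be the set of its time-one chords with ends on $\iota(L)$, graded by the Maslov index $|\gamma|$. These form a basis of $CF_H^*(\iota)$, whose differential $d_H$ counts Floer strips for a $t$-dependent almost complex structure $J'$.

\subsection*{Main results}
Like \cite{AB21}, we take the Hamiltonian theory as given.

\begin{thm}[{\cite[Theorem 1.4 and its proof]{AB18}}]\label{thm:ham}
For admissible $H$ and generic $J'$, the map $d_H$ is well-defined and $d_H^2=0$. Continuation maps induce isomorphisms between the cohomologies for different choices of $(H,J')$, and $HF_H^*(\iota)$ is invariant under Hamiltonian isotopy.
\end{thm}

The following is the main theorem of \cite{AB21}, with naturality spelled out. Regular data are defined in Section~\ref{sec:moduli}.

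\begin{thm}\label{thm:main}
For $(J,g)$ in a Baire set, $d$ is well-defined and $d^2=0$. For every regular pair $(H,J')$, the map $\Phi$ induces an isomorphism
\[
HF_H^*(\iota)\longrightarrow HF^*(\iota):=\ker d/\operatorname{im}d.
\]
This isomorphism does not depend on the interpolation used to define $\Phi$, and it commutes with continuation maps. In particular, $HF^*(\iota)$ is independent of $(f,g,J)$ and invariant under Hamiltonian isotopy.
\end{thm}

For $n\ge2$ the proof shows more: there are choices for which $\Phi$ is an isomorphism of cochain complexes.

\subsection*{Guide to the rest of the paper}
Section~\ref{sec:moduli} recalls the moduli spaces, states the standard transversality, compactness and gluing results, and bounds the index of bad degenerations. Section~\ref{sec:maps} defines $d$ and $\Phi$ and proves $d\Phi=\Phi d_H$. These two sections follow \cite{AB21} in their definitions and their use of positivity, but quote no lemma from it. The new argument is in Section~\ref{sec:small}, where $\Phi$ is shown to be triangular. Section~\ref{sec:proof} deduces Theorem~\ref{thm:main}.

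\section{Moduli spaces}\label{sec:moduli}

Let $Z=\R\times[0,1]$, with coordinates $(s,t)$, and define $X_H$ by $\omega(X_H,\cdot)=dH$. A \emph{strip} is a finite-energy solution $u:Z\to M$ of
\begin{equation}\label{eq:floer}
\partial_su+\bJ_{s,t}(u)\bigl(\partial_tu-X_{\bH_{s,t}}(u)\bigr)=0,
\end{equation}
together with a continuous lift $\ell$ of $u|_{\partial Z}$ to $L$, defined away from finitely many \emph{jumps}. At a jump of type $(p,q)\in R$, the lift passes from $p$ to $q$ as $\partial Z$ is traversed counterclockwise. \emph{Only jumps of positive action are allowed.}

A strip is \emph{unperturbed} if $(\bH,\bJ)=(0,J)$, and is a \emph{Floer strip} if $(\bH,\bJ)=(H,J')$ with $H$ admissible. It is \emph{interpolating} if $(\bH,\bJ)$ equals $(0,J)$ for $s\ll0$ and $(H,J')$ for $s\gg0$. In that case we call $(\bH,\bJ)$ an \emph{interpolation}.

At an end where the Hamiltonian is $H$, a strip converges to a chord. At an end where it is zero, $(\ell(s,0),\ell(s,1))$ converges to a point of $L\times_ML=L\sqcup R$. If that point lies in $L$, we call the end \emph{free}, label it by the symbol $L$, and denote the point by $\ev(u)$. A strip runs \emph{from} its end at $-\infty$ \emph{to} its end at $+\infty$.

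For $a,b\in\{L\}\sqcup R$, let $\cM(a,b)$ be the space of nonconstant unperturbed strips from $a$ to $b$, modulo translation. Define $\cM_H(\gamma',\gamma)$ likewise from Floer strips with $\partial_su\not\equiv0$. Let $\cN(a,\gamma)$ be the space of interpolating strips from $a$ to $\gamma\in P_H$. The strips in these three spaces have no jumps.

Let $\varphi^\tau$ be the flow of $-\nabla f$, with stable and unstable manifolds $W^s$ and $W^u$. For $x,y\in\Crit f$ and $r,r'\in R$, the spaces of pearly trajectories are
\begin{align*}
\cP(x,y)&=(W^u(x)\cap W^s(y))/\R\quad(x\ne y),& \cP(x,r)&=W^u(x)\times_L\cM(L,r),\\
\cP(r,y)&=\cM(r,L)\times_LW^s(y),& \cP(r,r')&=\cM(r,r').
\end{align*}
The spaces that will define $\Phi$ are
\begin{align*}
\cQ(x,\gamma)&=W^u(x)\times_L\cN(L,\gamma),\\
\cQ(r,\gamma)&=\cN(r,\gamma)\sqcup\bigl\{(v,\tau,u)\in\cM(r,L)\times[0,\infty)\times\cN(L,\gamma)\ \big|\ \varphi^\tau(\ev v)=\ev u\bigr\}.
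\end{align*}
We refer to the elements of the last set as \emph{triples}.

\subsection*{Energy}
Put $\cA(L)=0$. For a chord $\gamma$ whose endpoints lift to $p_0,p_1\in L$, put
\[
\cA(\gamma)=-\int\gamma^*\sigma-\int_0^1H_t(\gamma(t))\,dt-h(p_0)+h(p_1).
\]
By Stokes' theorem, a strip from $a$ to $b$ with jumps $\alpha_j$ has energy
\begin{equation}\label{eq:energy}
E(u)=\int_Z|\partial_su|^2=\cA(a)-\cA(b)-\sum_j\cA(\alpha_j)-\int_Z(\partial_s\bH)(u).
\end{equation}
In particular, if an unperturbed strip from $a$ to $b$ is nonconstant or has a jump, then
\begin{equation}\label{eq:decrease}
\cA(a)>\cA(b).
\end{equation}
Such a strip cannot have two free ends.

\subsection*{Index}
Before dividing by translation, the space of strips from $a$ to $b$ with jumps $\alpha_j$ at variable positions has expected dimension
\[
|a|-|b|-w,\qquad w=\sum_j(|\alpha_j|-1).
\]
Here a free end counts as $n$ at $-\infty$ and as $0$ at $+\infty$; see \cite[Section 3]{AB18} and \cite[Proposition 5.3]{Al}. By \eqref{eq:pos1}, $w\ge2$ whenever there is a jump.

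\subsection*{Transversality}
The next three propositions are the standard analytic input, on which \cite{AB21} also relies. For strips with corners on an immersed Lagrangian, see \cite[Sections 3--5]{AB18} and \cite{IS}. For free ends and gradient lines, see the clean intersection theory in \cite{Fr,Sch} and also \cite{BC}. That theory applies here because, along an end or a neck of small energy, $\ell$ selects two embedded sheets of $\iota(L)$, which either coincide or are transverse.

\begin{prop}\label{prop:trans}
Fix countably many smooth maps from manifolds to $L$. At each of the following strips, with or without jumps, the moduli space is cut out transversally and evaluation at a free end is transverse to the fixed maps:
\begin{enumerate}
\item nonconstant unperturbed strips, for generic $J$;
\item Floer strips with $\partial_su\not\equiv0$, for generic $J'$;
\item all interpolating strips, for generic $(\bH,\bJ)$;
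\item interpolating strips with $\partial_su\not\equiv0$ on $[0,1]^2$, for fixed $\bH$ and a generic choice of $\bJ$ over $0<s<1$.
\end{enumerate}
\end{prop}

This is the argument of \cite{FHS} and \cite[Section 5]{AB18}. It shows that the universal linearized operator is already onto on sections that vanish at the free end, so the universal evaluation map is a submersion.

\begin{defn}\label{def:reg}
A pair $(H,J')$ is \emph{regular} if $H$ is admissible and (2) holds. A pair $(J,g)$ is \emph{regular} if:
\begin{itemize}
\item $(f,g)$ is Morse--Smale, and each point of $S$ lies on a flow line from a local maximum to a local minimum;
\item when $n\ge2$, distinct points of $S$ lie on distinct flow lines;
\item (1) holds for the inclusions of all stable manifolds, unstable manifolds and critical points of $f$.
\end{itemize}
An interpolation is \emph{regular} if (3) holds for the inclusions of the unstable manifolds, for the maps $\eta$ below, and for their flow-outs $(v,\tau)\mapsto\varphi^\tau(\eta(v))$. Here $\eta$ runs over the inclusion of $S$ and the evaluation maps of nonconstant unperturbed strips from $R$ to $L$, with or without jumps.
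\end{defn}

Each kind of regular data forms a Baire set. We fix a regular $(J,g)$ from now on. For regular data the moduli spaces are manifolds, with
\begin{equation}\label{eq:dim}
\dim\cP(a,b)=|a|-|b|-1,\qquad \dim\cQ(a,\gamma)=|a|-|\gamma|,
\end{equation}
and $\dim\cM_H(\gamma',\gamma)=|\gamma'|-|\gamma|-1$. The triples with $\tau=0$ form the boundary of $\cQ(r,\gamma)$.

\subsection*{Compactness and gluing}

\begin{prop}\label{prop:cpt}
A sequence of strips without jumps, with fixed data and end labels, has a subsequence converging to a finite chain of strips. The convergence is modulo translations and away from finitely many boundary points. Adjacent ends in the chain coincide, and its outer ends are the limits of the ends of the sequence.

For interpolating data, exactly one member of the chain is interpolating, with unperturbed strips to its left and Floer strips to its right. Every member that is not interpolating has a jump or satisfies $\partial_su\not\equiv0$. If the chain is a single strip without jumps, the subsequence converges in the moduli space.
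\end{prop}

This is Gromov--Floer compactness with the bubbles discarded. Exactness excludes spheres. By Stokes' theorem, the energy lost at a boundary point equals the action of the jump left there. So every bubble tree leaves a jump, and every jump has positive action.

\begin{prop}\label{prop:glue}
Consider a one-dimensional moduli space of the kinds above, and a configuration of the corresponding broken type that has no jumps, is cut out transversally, and is broken exactly once. The break may be at a chord, at a point of $R$, at a critical point along a gradient line, or between two free ends. Then the configuration is the limit of exactly one end of the moduli space.
\end{prop}

These propositions also hold for generic one-parameter families of interpolations, including families that stretch a neck along a regular pair $(H,J')$.

\subsection*{Disc bubbles}
Take a sequence in $\cP(a,b)$ or $\cQ(a,\gamma)$, and pass to a limit of its strips and gradient lines. Cut the limit wherever it breaks at a point of $R$ or at a chord, and wherever a gradient line breaks at a critical point. The resulting \emph{pieces} run between generators. Since no unperturbed strip in the limit has two free ends, each piece has one of four shapes:
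\begin{enumerate}
\item[(i)] that of an element of $\cP$;
\item[(ii)] that of an element of $\cM_H$;
\item[(iii)] that of an element of $\cQ$;
\item[(iv)] two unperturbed strips, from $R$ to $L$ and from $L$ to $R$, joined by a gradient segment of length $\tau\ge0$.
\end{enumerate}
The strips may have jumps, and an unperturbed strip with a jump may be constant. Call a piece \emph{good} if it has shape (i), (ii) or (iii) and no jumps, so that it belongs to $\cP$, $\cM_H$ or $\cQ$. Otherwise call it \emph{bad}. The \emph{drop} of a piece from $a$ to $b$ is $|a|-|b|$. The drops of the pieces add up to the drop of the sequence.

\begin{lemma}\label{lem:drop}
A good piece has drop at least $1$ in shapes (i) and (ii), and at least $0$ in shape (iii). A bad piece has drop at least $2$.
\end{lemma}

\begin{proof}
The first statement follows from the dimension formulas. Let a bad piece run from $a$ to $b$. In shape (iv) we have $\cA(a)>0>\cA(b)$ by \eqref{eq:decrease}, and \eqref{eq:pos2} applies.

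Suppose the piece has another shape and contains no constant unperturbed strip. A Floer strip with a jump has $\partial_su\not\equiv0$, because chords do not end at double points. So the piece lies in a transversally cut out space whose dimension is lowered by at least $2$ by the jumps, and the bound follows.

A constant unperturbed strip with a jump sits at a double point, and its free end, if it has one, lies in $S$. There are three cases.
\begin{itemize}
\item It runs from $a\in R$ to $b\in R$. Then \eqref{eq:decrease} forces $b=\bar a$ and $\cA(a)>0>\cA(b)$, and \eqref{eq:pos2} applies.
\item It runs from a point of $S$ to $b\in R$. Then $|b|\le n-3$. Also $W^u(a)$ meets $S$, so $|a|=n$.
\item It runs from $a\in R$ to $p\in S$. Then $|a|\ge3$. In shape (i) we have $p\in W^s(b)$, so $|b|=0$. In shape (iii), the evaluation map of a space of interpolating strips, of dimension at most $n-|b|$, meets the flow line of $p$ transversally. Hence $|b|\le1$.\qedhere
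\end{itemize}
\end{proof}

\section{The pearly differential and the PSS map}\label{sec:maps}

Fix a regular pair $(H,J')$ and a regular interpolation. With $a,b\in\Crit f\sqcup R$ and $\gamma\in P_H$, define
\[
d\,b=\sum_{|a|=|b|+1}\#\cP(a,b)\cdot a,\qquad \Phi(\gamma)=\sum_{|a|=|\gamma|}\#\cQ(a,\gamma)\cdot a.
\]
These are the maps $d$ and $\Phi$ of \cite{AB21}. We do not yet know that $d^2=0$.

\begin{prop}\label{prop:chain}
The maps $d$ and $\Phi$ are well-defined, and $d\Phi=\Phi d_H$.
\end{prop}

\begin{proof}
By Lemma~\ref{lem:drop}, a limit of a sequence in $\cP(a,b)$ of drop $1$, or in $\cQ(a,\gamma)$ of drop $0$, is a single good piece. In the second case it is not a triple with $\tau=0$, since these form a manifold of dimension $-1$. So both spaces are compact, hence finite.

Now let $|a|-|\gamma|=1$. A limit of a sequence in $\cQ(a,\gamma)$ has only good pieces: one of shape (iii) and at most one other. If there are two, the limit lies in a product of zero-dimensional spaces
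\[
\cP(a,a')\times\cQ(a',\gamma)\qquad\text{or}\qquad\cQ(a,\gamma')\times\cM_H(\gamma',\gamma).
\]
Conversely, by Proposition~\ref{prop:glue}, each element of such a product is the limit of exactly one end of $\cQ(a,\gamma)$. The only pairing that would glue to a shape outside $\cQ$ is that of $\cP(x,r)$ with a triple starting at $r$. It does not occur, since it requires both $\cA(r)<0$ and $\cA(r)>0$.

If there is one piece, then either the sequence converges in $\cQ(a,\gamma)$, or it lies in $\cN(a,\gamma)$ and converges to a triple with $\tau=0$. Each such triple is the limit of one end of $\cN(a,\gamma)$ and is also one boundary point of the space of triples. These contributions cancel modulo $2$. The total number of ends and boundary points is even, so the coefficient of $a$ in $(d\Phi+\Phi d_H)\gamma$ vanishes.
\end{proof}

The usual homotopy gives naturality.

\begin{prop}\label{prop:nat}
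Let $\Phi_0,\Phi_1$ be defined by regular pairs $(H_0,J_0'),(H_1,J_1')$ and regular interpolations. Let $c:CF^*_{H_1}(\iota)\to CF^*_{H_0}(\iota)$ be a continuation map. Then $\Phi_1+\Phi_0c=dK+Kd_{H_1}$ for some linear map $K$.
\end{prop}

\begin{proof}
Choose a generic family of interpolations, indexed by $\lambda\in[0,\infty)$, that starts at the one for $\Phi_1$ and splits as $\lambda\to\infty$ into the one for $\Phi_0$ followed by the data for $c$. The union over $\lambda$ of the spaces $\cQ_\lambda(a,\gamma)$ has dimension $|a|-|\gamma|+1$.

For limits at finite $\lambda$, the parameter lowers by one the bounds of Lemma~\ref{lem:drop} for the piece of shape (iii), and leaves the other bounds unchanged. For limits at $\lambda=\infty$, the lemma applies as it stands, and the continuation strip has drop at least $w$. Thus no bad piece and no jump occurs when $|a|\le|\gamma|$.

It follows that the zero-dimensional spaces are finite, and counting them defines $K$. In the one-dimensional spaces, the triples with $\tau=0$ cancel as before. The remaining boundary points and ends count $\Phi_1$ at $\lambda=0$, $\Phi_0c$ at $\lambda=\infty$, and $dK+Kd_{H_1}$ in between.
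\end{proof}

\section{The PSS map for a small Hamiltonian}\label{sec:small}

In this section we assume that \emph{distinct points of $S$ lie on distinct flow lines}. For $n\ge2$ this is part of Definition~\ref{def:reg}.

\subsection*{The Hamiltonian}
The function $f$ need not extend to $M$, since it may take different values on the two sheets at a double point. We correct this without changing the flow.

\begin{lemma}\label{lem:F}
There is a function $F$ on $M$, vanishing near $\partial M$, such that $dF=0$ at $\iota(\Crit f)$ and $k=F\circ\iota$ has the following properties: $k-f$ is locally constant near $\Crit f$, and $dk(\nabla f)>0$ away from $\Crit f$.
\end{lemma}

\begin{proof}
Around each local maximum, take a small ball that is a component of a superlevel set. On it, add to $f$ a nondecreasing function of $f$ that vanishes near the boundary and is a large constant near the center. Lower the local minima in the same way. The result $f_1$ has the two properties required of $k$, and is positive at the local maxima and negative at the local minima.

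Each $p\in S$ therefore has a time $\tau_p\in\R$ with $f_1(\varphi^{\tau_p}(p))=0$. The flow segments from $p$ to $\varphi^{\tau_p}(p)$ are pairwise disjoint. Choose a function $\kappa$ that equals $\tau_p$ on the segment of $p$ and vanishes near $\Crit f$. The time-one map $\psi$ of $-\kappa\nabla f$ preserves each oriented flow line. So $k=f_1\circ\psi$ has the two properties too, and it vanishes on $S$.

Near a double point, extend $k$ by adding its two branches in coordinates where the sheets are $\R^n\times0$ and $0\times\R^n$. Elsewhere extend it by a tubular projection. Patch these extensions by a partition of unity and cut off.
\end{proof}

We measure distances by embedding $M$ in a Euclidean space. Below, $C$ denotes constants independent of the strip and of the small parameter $\eps$. For $x\in\Crit f$ we have
\begin{equation}\label{eq:loj}
|dF(\iota(z))|^2\le C\bigl(k(x)-k(z)\bigr)\qquad\text{for all }z\in W^u(x).
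\end{equation}
Indeed, on a local unstable manifold the left side is $O(|z-x|^2)$ and the Hessian of $k$ is negative definite. On the rest of $W^u(x)$, the difference $k(x)-k(z)$ has a positive lower bound.

Put $H=-\eps F$. As $\eps\to0$, the pairs of lifted endpoints of its chords approach $L\sqcup R$. Near each $r\in R$ there is exactly one chord $\gamma_r$, and it is nondegenerate, because the sheets are transverse. In an immersed Weinstein neighborhood of $L$, the time-one image of the zero section is the graph of a one-form equal to $\pm\eps\,dk+O(\eps^2)$ in $C^1$. So the remaining chords are the constant ones $\gamma_x$ at $\iota(x)$, for $x\in\Crit f$, and they are nondegenerate. Since $dk\ne0$ on $S$, the field $X_F$ is tangent to neither sheet at a double point. Hence $H$ is admissible for small $\eps>0$, and
\[
P_H=\{\gamma_b\mid b\in\Crit f\sqcup R\},\qquad |\gamma_b|=|b|,\qquad \cA(\gamma_b)=\cA(b)+O(\eps).
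\]
The equality of degrees holds by continuity for $b\in R$. For $b\in\Crit f$ it is the usual identification of the Maslov index with the Morse index for a small Hamiltonian \cite{Fl}. Note also that $\cA(\gamma_x)=\eps k(x)$.

Fix a smooth nondecreasing function $\beta$, equal to $0$ for $s\le0$ and to $1$ for $s\ge1$, and put $\bH=\beta(s)H$. Restrict $\eps$ to a sequence tending to zero. Choose $J'$ so that $(H,J')$ is regular for all these $\eps$. Then choose $\bJ$, equal to $J$ for $s\le0$ and to $J'$ for $s\ge1$, so that Proposition~\ref{prop:trans}(4) holds for all these $\eps$ and for the maps in Definition~\ref{def:reg}. From now on, all statements are for sufficiently small $\eps$ in the sequence.

For $u\in\cN(a,\gamma_b)$, with $a\in\{L\}\sqcup R$, formula \eqref{eq:energy} reads
\begin{equation}\label{eq:small}
E(u)=\cA(a)-\cA(\gamma_b)+\eps\int_Z\beta'(s)F(u)=\cA(a)-\cA(b)+O(\eps).
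\end{equation}

\begin{lemma}\label{lem:thin}
If $u\in\cN(a,\gamma_b)$, then $\cA(a)\ge\cA(b)$. In the case of equality, $\sup|du|\to0$ as $\eps\to0$, uniformly in $u$, and one of the following holds:
\begin{enumerate}
\item $a=L$, $b\in\Crit f$, and $\ell(s,0)$ is uniformly close to $\ell(s,1)$;
\item $a=b\in R$, and $u$ is uniformly close to the double point.
\end{enumerate}
\end{lemma}

\begin{proof}
The first claim follows from \eqref{eq:small}, since $\cA$ takes finitely many values. In the case of equality, $E(u)=O(\eps)$. Suppose that $\sup|du|$ does not tend to zero along some sequence. After translating, and rescaling if the derivatives are unbounded, we obtain in the limit a nonconstant holomorphic strip, half-plane or plane of zero energy. This is impossible.

Thus every path $u(s,\cdot)$ is short, and $(\ell(s,0),\ell(s,1))$ stays in a small neighborhood of $L\sqcup R$ in $L\times L$. By continuity in $s$, it stays near the diagonal or near a single point of $R$.
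\end{proof}

\subsection*{The energy estimate}

\begin{lemma}\label{lem:key}
Let $x,y\in\Crit f$, let $u\in\cQ(x,\gamma_y)$, and put $z=\ev(u)\in W^u(x)$. Then
\[
E(u)+\eps\bigl(k(x)-k(z)\bigr)\le2\eps\bigl(k(x)-k(y)\bigr).
\]
In particular, either $k(x)>k(y)$, or $x=y$ and $u$ is the constant strip $u_y$ at $\iota(y)$.
\end{lemma}

\begin{proof}
Write $E=E(u)$ and $\delta=k(x)-k(z)\ge0$. Let $e(s)$ be the energy of $u$ on $(-\infty,s]\times[0,1]$.

For $s\le0$ the strip is $J$-holomorphic. By Lemma~\ref{lem:thin}, we can close up the short path $u(s,\cdot)$ by the image of a short arc in $L$. The resulting loop $\Gamma_s$ is at most $C$ times as long as the path, because $\iota$ is an immersion. Stokes' theorem and the isoperimetric inequality in a chart give
\[
e(s)=\int_{\Gamma_s}\sigma\le C\operatorname{length}(\Gamma_s)^2\le C\int_0^1|\partial_tu|^2\,dt=Ce'(s).
\]
Hence $\sqrt{e'}\le C(\sqrt e\,)'$ at those $s\le0$ where $e>0$, while $e'=0$ where $e=0$. Integrating gives $\int_{-\infty}^0\sqrt{e'}\le C\sqrt E$. By Cauchy--Schwarz we also have $\int_0^1\sqrt{e'}\le\sqrt E$. Therefore
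\begin{equation}\label{eq:L2}
\|u(s,\cdot)-\iota(z)\|_{L^2[0,1]}\le C\int_{-\infty}^s\sqrt{e'}\le C\sqrt E\qquad\text{for }s\le1.
\end{equation}

The measure $\beta'(s)\,ds\,dt$ has mass one and is supported in $s\le1$. Taylor's formula for $F$ at $\iota(z)$, together with \eqref{eq:L2} and \eqref{eq:loj}, gives
\[
\int_Z\beta'F(u)\le k(z)+C\sqrt{\delta E}+CE\le k(x)-\frac\delta2+CE.
\]
Substituting this into \eqref{eq:small}, we get
\[
(1-C\eps)E+\frac{\eps\delta}2\le\eps\bigl(k(x)-k(y)\bigr).
\]
The inequality in the lemma follows once $C\eps\le1/2$. If $k(x)\le k(y)$, it forces $E=0$ and $z=x$. Then $u$ is independent of $s$, so it is constant and $x=y$.
\end{proof}

\begin{lemma}\label{lem:reg}
The interpolation $(\bH,\bJ)$ is regular.
\end{lemma}

\begin{proof}
By the choice of $\bJ$, we need only consider strips with $\partial_su\equiv0$ on $[0,1]^2$. On that square $\partial_tu=\beta(s)X_H(u)$, with $u$ independent of $s$ and $\beta$ nonconstant. So $u$ is constant there, at a critical point of $F$. By unique continuation, $u=u_y$ for some $y\in\Crit f$. It has no jumps, since $y\notin S$.

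The linearization of the problem defining $\cQ(y,\gamma_y)$ at $u_y$ has index $|y|-|\gamma_y|=0$. An element $\xi$ of its kernel solves the same problem for linear data. Namely, $M$, $L$ and $W^u(y)$ are replaced by their tangent spaces, $\omega$ and $\bJ$ are frozen at $\iota(y)$, and $F$ is replaced by the quadratic part of its Taylor series.

The proof of Lemma~\ref{lem:key} used only the energy identity, the isoperimetric inequality, Taylor's formula and \eqref{eq:loj}. For the linear data these hold globally, with constants independent of $\eps$ and no smallness assumption on $\xi$. That proof, with $x=y$, therefore gives $E(\xi)=0$. Since $\xi\to0$ at $+\infty$, we get $\xi=0$. So the linearization is onto. This means that $\cN(L,\gamma_y)$ is cut out transversally at $u_y$ and that $\ev$ is transverse to $W^u(y)$ there.

The other conditions of Definition~\ref{def:reg} are automatic at $u_y$. The point $y$ lies on no other unstable manifold, and it is a regular value of each map $\eta$, hence also of its flow-out.
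\end{proof}

\begin{lemma}\label{lem:R}
For $r\in R$, the space $\cN(r,\gamma_r)$ is a single point.
\end{lemma}

\begin{proof}
Use coordinates centered at the double point in which both sheets are linear. With these boundary conditions, the operator
\[
D=\partial_s+\bJ_{s,t}(0)\,\partial_t:W^{1,m}\to L^m\qquad(2\le m<\infty)
\]
has index zero. It is injective by the energy identity, hence invertible. At $\eps=0$ it is the linearization of \eqref{eq:floer} at the constant strip. So the implicit function theorem, with $m>2$, gives a solution of the form $\beta(s)\gamma_r(t)+\xi$ for small $\eps$.

By Lemma~\ref{lem:thin}, any two solutions $u,u'$ lie in the chart and are $C^1$-small. Their difference $\xi\in W^{1,2}$ satisfies
\[
D\xi=(\bJ(0)-\bJ(u))\,\partial_t\xi+(\bJ(u')-\bJ(u))\,\partial_tu'+\beta\bigl((\bJ X_H)(u)-(\bJ X_H)(u')\bigr).
\]
Thus $\|D\xi\|_{L^2}\le o(1)\|\xi\|_{W^{1,2}}$ as $\eps\to0$, which forces $\xi=0$.
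\end{proof}

\begin{prop}\label{prop:triangular}
For these data, $\Phi:CF_H^*(\iota)\to CF^*(\iota)$ is bijective.
\end{prop}

\begin{proof}
Define a strict partial order on $\Crit f\sqcup R$ as follows: $a\succ b$ if $\cA(a)>\cA(b)$, or if both are critical points and $k(a)>k(b)$.

If $\cQ(a,\gamma_b)$ contains a triple, then $\cA(a)>0\ge\cA(b)$ by \eqref{eq:decrease} and Lemma~\ref{lem:thin}, so $a\succ b$. If it contains any other element, Lemmas~\ref{lem:thin} and~\ref{lem:key} give $a\succ b$ or $a=b$. By Lemmas~\ref{lem:key} and~\ref{lem:R}, the space $\cQ(b,\gamma_b)$ is a single point. Hence
\[
\Phi(\gamma_b)=b+\sum_{a\succ b}n_{ab}\,a,\qquad n_{ab}\in\Z_2.\qedhere
\]
\end{proof}

\section{Proof of the main theorem}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $(J,g)$ be regular. By Proposition~\ref{prop:chain}, $d$ is well-defined.

\smallskip\noindent
\textbf{Step 1. Distinct points of $S$ lie on distinct flow lines.}
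This covers $n\ge2$. For the data of Section~\ref{sec:small}, Propositions~\ref{prop:chain} and~\ref{prop:triangular} give
\[
d=\Phi\,d_H\,\Phi^{-1}.
\]
So $d^2=0$, and $\Phi$ is an isomorphism of cochain complexes.

By Proposition~\ref{prop:nat}, the maps induced on cohomology by all regular choices commute with continuation maps. The latter are isomorphisms by Theorem~\ref{thm:ham}, so every $\Phi$ induces an isomorphism. Taking $H_0=H_1$, $J_0'=J_1'$ and $c=\mathrm{id}$ in Proposition~\ref{prop:nat} shows independence of the interpolation.

\smallskip\noindent
\textbf{Step 2. The case $n=1$.}
Here elements of $R$ of positive action have degree at least $3$, those of negative action have degree at most $-2$, and critical points have degree $0$ or $1$. So the spaces $\cP(x,r)$ and $\cP(r,x)$ do not contribute to $d$. Triples do not contribute to $\Phi$, since $\cN(L,\gamma)$ is empty for $|\gamma|>1$. Thus $(CF^*(\iota),d)$ is the direct sum of the Morse complex $CM^*(f)$ and $\Z_2R$. Neither the differential on $\Z_2R$ nor the $\Z_2R$-component of $\Phi$ involves $f$.

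Insert pairs of new critical points at generic positions on the flow lines of $f$, so as to separate the points of $S$. Step 1 applies to the resulting function $f'$. In particular, $d^2=0$ on $\Z_2R$, and so $d^2=0$ for $f$.

The unstable manifolds of $f'$ subdivide those of $f$. Dual to this subdivision is a quasi-isomorphism $\pi:CM^*(f')\to CM^*(f)$. It sends $x'$ to the critical point $x$ of the same index with $W^u_{f'}(x')\subset W^u_f(x)$, or to zero if there is none. For an interpolation that is regular for both functions, counting the points of $\ev^{-1}(W^u_f(x))$ cell by cell gives
\[
\Phi_f=(\pi\oplus\mathrm{id})\,\Phi_{f'}.
\]
Hence $\Phi_f$ induces an isomorphism. Proposition~\ref{prop:nat} extends this to all regular choices and gives naturality, as in Step 1.

\smallskip
Finally, independence of $(f,g,J)$ and invariance under Hamiltonian isotopy follow from Theorem~\ref{thm:ham}.
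\end{proof}

\begin{rmk}
The proof never examines a one-dimensional space $\cP(a,b)$. This is useful in the borderline case $\cA(r)>0$, $|r|=(n+2)/2$. There a constant strip from $r$ to $\bar r$ with two jumps has drop exactly $2$. Lemma~\ref{lem:drop} does not exclude it from the compactification of $\cP(r,\bar r)$, so a direct proof of $d^2=0$ would need a further argument at this point.
\end{rmk}

\begin{rmk}
The substitution $(s,t)\mapsto(-s,1-t)$ identifies the reverse map $\Psi$ of \cite{AB21} with the transpose of $\Phi$ for the data $-f$, $J_{1-t}$, $-H_{1-t}$, $J'_{1-t}$. So $\Psi$ also induces an isomorphism.
\end{rmk}

\end{document}
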